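\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]

\newcommand{\sphere}{\mathbb{S}^3}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\Compl}[1]{E(#1)}
\newcommand{\rnbhd}[1]{\mathfrak{N}(#1)}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\annuli}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\setlist[enumerate,1]{label=\textnormal{(\roman*)}}
\numberwithin{equation}{section}

\title[Prime factorization of handlebody-knots]
{Prime factorization and finite quotients of handlebody-knots}
\author{Claude}
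\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsukui proved in 1970 that a genus two surface in the $3$-sphere has a
unique prime factorization. The problem has remained open in higher genus,
even for handlebody-knots. We settle it: uniqueness holds in genus at most
three and fails in every genus at least four. Moreover, any two prime
factorizations of a surface are related by moves of one explicit kind; in
particular, a factorization with no unknotted torus is always unique.
The mechanism behind the failure also limits the invariants used to tell
apart handlebody-knots with homeomorphic exteriors. We construct arbitrarily
large families of inequivalent handlebody-knots with homeomorphic,
$\partial$-irreducible, atoroidal exteriors that cannot be distinguished by
finite quotients of the knot group and its full peripheral data.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

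A \emph{handlebody-knot} is a handlebody in the oriented $3$-sphere
$\sphere$, taken up to ambient isotopy. In genus one it is a classical knot,
and two basic facts are then available: a knot is determined by its oriented
exterior \cite{GorLue:89}, and it factors uniquely into primes
\cite{Sch:49}. The first fact fails in higher genus, as the examples of
Suzuki \cite{Suz:75}, Motto \cite{Mot:90} and Lee-Lee \cite{LeeLee:12} show.
The analogue of the second has been undecided. The sum in question is taken
along a $2$-sphere that meets the handlebody in one disk. It makes sense for
every connected closed surface in $\sphere$, and prime factorizations exist
because the genus is additive. The uniqueness problem goes back to Tsukui
\cite{Tsu:70}, who solves it in genus two. Suzuki \cite{Suz:75} takes up the
higher genus case and finds prime handlebody-knots with $\partial$-reducible
exteriors, which do not occur in genus two \cite{Tsu:75}. Uniqueness
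theorems have since been obtained for spheres meeting the handlebody in two
\cite{IshKisOza:15}, \cite{KodOza:15} or three \cite{BelPaoWan:25} parallel
disks, while the one-disk problem is still listed as open in
\cite{BelPaoWan:25}.

The failure of the first fact raises another problem, namely how to tell
apart handlebody-knots with homeomorphic exteriors. \cite{BelPaoWan:20}
shows that the fundamental groups of the handlebody, its boundary and its
exterior, with the maps between them and the orientation, form a complete
invariant, and it extracts computable invariants from homomorphisms to
finite groups. In genus two, the annulus diagram separates the members of
several infinite families \cite{Wan:23}, and there is a classification
algorithm \cite{Bar:23}. One may hope that, in any genus, every two
inequivalent handlebody-knots are separated by some finite group.

The first aim of this paper is to solve the uniqueness problem for all
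connected closed surfaces. We show that \emph{prime factorization is unique
in genus at most three, and is not unique in any genus at least four, even
for handlebody-knots} (Theorems \ref{teo:low_genus} and
\ref{teo:non_unique}). We also determine the extent of the failure. Write
$T$ for the unknotted solid torus. Then \emph{any two prime factorizations
are related by a sequence of exchanges}, each of which alters a single
knotted factor by a relation of the form $P\# kT\simeq P'\# k'T$ (Theorem
\ref{teo:exchange}). Hence a factorization in which $T$ does not occur is
unique (Corollary \ref{cor:unique}).

The second aim is to show that finite groups do not suffice. Surfaces of the
same genus that become equivalent after summing with copies of $T$ have the
same finite quotients, peripheral data included (Theorem
\ref{teo:stable_profinite}); this gives an indistinguishable pair of prime
handlebody-knots of genus three. The same phenomenon can be placed inside an
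I-bundle of the exterior. In this way we obtain \emph{arbitrarily many
inequivalent handlebody-knots with homeomorphic, $\partial$-irreducible,
atoroidal exteriors that no finite quotient distinguishes} (Theorem
\ref{teo:non_complete}).

The point of view throughout is that a surface in $\sphere$ is a Heegaard
surface of the exterior of a canonical submanifold, which we call its core.
This is set up in Sec.\ \ref{sec:core} by means of Bonahon's characteristic
compression body \cite{Bon:83}. In Sec.\ \ref{sec:families}, we turn
inequivalent tunnels of a two-bridge knot into inequivalent
handlebody-knots. The main theorems are proved in Sec.\ \ref{sec:problems}.
Theorem \ref{teo:exchange} rests on Scharlemann's strong Haken theorem
\cite{Sch:24} and on the uniqueness theorem of Freedman-Scharlemann
\cite{FreSch:24}; the counterpart of Corollary \ref{cor:unique} for Heegaard
splittings of closed manifolds is due to Bachman \cite{Bac:08} (see also
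\cite{QiuSch:09}). The results on finite quotients combine Lov\'asz's
counting argument \cite{Lov:67} with a variant of the classical Frobenius
count of commutators.

\section{Core}\label{sec:core}

All spaces and maps are piecewise linear. We write $\rnbhd{Y}$ for a regular
neighborhood of $Y$. The exterior of $Y$ in a $3$-manifold is the closure of
the complement of $\rnbhd{Y}$, or of $Y$ itself if $Y$ is $3$-dimensional;
the exterior in $\sphere$ is denoted by $\Compl{Y}$. Arcs and surfaces in a
$3$-manifold are properly embedded unless they lie in its boundary.
A sphere is essential if it bounds no ball, and an annulus is essential if
it is incompressible and $\partial$-incompressible.

\subsection{Prime factorization}
A \emph{solid} is a compact connected $3$-manifold $V\subset\sphere$ with
non-empty connected boundary, and its genus is that of $\partial V$. Thus a
solid is the same thing as a connected closed oriented surface in $\sphere$,
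and a handlebody-knot is a solid homeomorphic to a handlebody. Every solid
is irreducible, and its exterior is again a solid. Two solids are
\emph{equivalent}, written $V\simeq V'$, if they are ambient isotopic.

A \emph{decomposing sphere} of $V$ is a $2$-sphere that meets $\partial V$
transversally in one circle. Disjoint decomposing spheres $S_1,\dots,S_m$
cut $\sphere$ into $m+1$ regions. Cap off a region with balls, and cap off
the part of $V$ in it with a standard half-ball in each of them. The result
is a solid, called a \emph{piece}, and $V$ is the \emph{sum}
$Q_0\#\cdots\# Q_m$ of the pieces. The sum is a well-defined, associative
and commutative operation on equivalence classes, with the ball as its unit
\cite{Tsu:70}, \cite{Suz:75}.

A solid of positive genus is \emph{prime} if it is not a sum of two solids
of positive genus. A \emph{prime factorization} of $V$ is a finite multiset
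of equivalence classes of primes whose sum is $V$. We denote by $T$ the
unknotted solid torus and by $kT$ the sum of $k\geq 0$ copies of it. Two
solids $V,V'$ are \emph{stably equivalent} if $V\# kT\simeq V'\# k'T$ for
some $k,k'$.

\begin{definition}\label{def:exchange}
Suppose $P,P'$ are primes other than $T$ with $P\# kT\simeq P'\# k'T$.
The operation on multisets of primes that replaces $P$ and $k$ copies of $T$
with $P'$ and $k'$ copies of $T$ is called an \emph{exchange}.
\end{definition}

We use the following two theorems. Let $M\subset\sphere$ be a compact
connected $3$-manifold with no spherical boundary component, and $F$ a
Heegaard surface of $M$. A \emph{system} is a finite union of disjoint
essential spheres in $M$. It is \emph{aligned} if each of its spheres meets
$F$ transversally in one circle.

\begin{theorem}[Scharlemann \cite{Sch:24}]\label{teo:strong_haken}
Every system is isotopic in $M$ to an aligned one.
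\end{theorem}

\begin{theorem}[Freedman-Scharlemann \cite{FreSch:24}]\label{teo:FS}
Two aligned systems that are isotopic in $M$ are related by a finite
sequence of isotopies through aligned systems, eyeglass twists and bubble
moves.
\end{theorem}

A \emph{bubble} is a ball, disjoint from the system, that meets $F$ in an
unknotted once-punctured torus. A \emph{bubble move} tubes one sphere of the
system to the boundary of a bubble, along an arc in $F$ that is otherwise
disjoint from the system and the bubble. Of an \emph{eyeglass twist} we only
need to know that it replaces the system with its image under an
orientation-preserving self-homeomorphism of $M$ that fixes $\partial M$ and
preserves each side of $F$.

\subsection{The core and its exterior}
A compression body $C$ is obtained from $\partial_+C\times I$, with
$\partial_+C$ a connected closed surface, by attaching $2$-handles on one
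side and capping off all spheres on that side; we set
$\partial_-C:=\partial C-\partial_+C$. Handlebodies and balls are included.
Every component of $\partial_-C$ has smaller genus than $\partial_+C$ unless
$C$ is a product.

By \cite[Theorem $2.1$]{Bon:83}, a solid $V$ contains a compression body $C$
with $\partial_+C=\partial V$ such that $\overline{V-C}$ is
$\partial$-irreducible, and $C$ is unique up to isotopy. It is called the
\emph{characteristic compression body} of $V$. Let $C'$ be that of
$\Compl V$.

\begin{definition}
The \emph{core} of $V$ is the union of $\overline{V-C}$ and
$\overline{\Compl V-C'}$, with each component labeled by the side of
$\partial V$ on which it lies. Two cores are \emph{equivalent} if they are
related by a label-preserving ambient isotopy. The exterior $C\cup C'$ of
the core is denoted by $M_V$.
\end{definition}

Note that $\partial V$ is a Heegaard surface of $M_V$, and that a sphere in
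$M_V$ is essential if and only if the core meets both of its sides.

\begin{lemma}\label{lm:core_sum}
Let $\sys$ be a finite union of disjoint decomposing spheres of $V$.
\begin{enumerate}
\item\label{itm:move} An ambient isotopy preserving $V$ moves $\sys$ into
$M_V$.
\item\label{itm:pieces} If $\sys\subset M_V$, then the core of each piece is
the part of the core of $V$ in the corresponding region. Hence the manifolds
$M_Q$, with $Q$ running over the pieces, are obtained by cutting $M_V$ along
$\sys$ and capping off with balls.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the cores of the pieces away from the capping balls. The
characteristic compression bodies of the pieces, joined along the disks
$\sys\cap V$, form a compression body in $V$ with $\partial$-irreducible
complement, and the same holds in $\Compl V$. So \ref{itm:move} follows from
the uniqueness of $C$ and $C'$. Conversely, if $\sys\subset M_V$, then
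$\sys$ meets $C$ and $C'$ in disks. These cut them into compression bodies,
whose complements in the pieces and in the exteriors of the pieces are
$\partial$-irreducible. This proves \ref{itm:pieces}.
\end{proof}

In particular, stably equivalent solids have equivalent cores.

\begin{lemma}\label{lm:core_prime}\hfill
\begin{enumerate}
\item\label{itm:empty} The core of a genus $g$ solid $V$ is empty if and
only if $V\simeq gT$.
\item\label{itm:irreducible} If $V$ is prime, then $M_V$ is irreducible.
\item\label{itm:one_factor} If $M_V$ is irreducible and the core is
non-empty, then every prime factorization of $V$ has exactly one factor
other than $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The core is empty precisely when $\partial V$ is a Heegaard surface of
$\sphere$, so \ref{itm:empty} is Waldhausen's theorem \cite{Wal:68a}.
If $M_V$ is reducible, Theorem \ref{teo:strong_haken} gives an aligned
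essential sphere. By Lemma \ref{lm:core_sum}, both pieces have non-empty
cores, and hence positive genus. This proves \ref{itm:irreducible}.
In \ref{itm:one_factor}, Lemma \ref{lm:core_sum} shows that some factor has
a non-empty core, and that two such factors would give an essential sphere
in $M_V$. The remaining factors are $T$ by \ref{itm:empty}.
\end{proof}

\subsection{Low genus}
The next lemma contains Tsukui's theorem \cite{Tsu:75} that one side of a
prime genus two surface is $\partial$-irreducible. We give the short proof.

\begin{lemma}\label{lm:genus_two}
Two primes of genus at most two that have equivalent non-empty cores are
equivalent.
\end{lemma}
\begin{proof}
Let $P$ be such a prime. We claim that the boundary of some component of its
core has the same genus as $P$. Otherwise $P$ has genus two and
$\partial M_P$ consists of tori. These are incompressible in the core, and
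$\sphere$ contains no incompressible torus, so one of them compresses in
$M_P$. As $M_P$ is irreducible, it is a solid torus. Every genus two
Heegaard splitting of a solid torus is stabilized \cite{SchTho:93}, so $P$
has $T$ as a summand, a contradiction.

The compression body adjacent to this component is a product. Thus the
component is isotopic to $P$ or to $\Compl P$, according to its label, and
it is the only component on its side. The compression body on the other side
is not a product, since $\partial P$ is compressible in $\sphere$. The
component is therefore the only one of maximal genus, so it is determined by
the core, and so is $P$.
\end{proof}

\section{Handlebody-knots from tunnels}\label{sec:families}

\subsection{Two constructions}\label{subsec:constructions}
Let $K$ be the two-bridge knot of type $(11,3)$, and set $X:=\Compl K$.
A \emph{tunnel} is an arc $\tau\subset X$ whose exterior $U_\tau$ in $X$ is
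a handlebody. Two tunnels are \emph{homeomorphic} if a self-homeomorphism of
$X$, possibly orientation-reversing, carries one to the other.

Fix two disjoint meridional annuli in $\partial X$, and let $R_-,R_+$ be the
complementary annuli. A \emph{splitting surface} is a connected surface
$\Sigma\subset X$ with a product neighborhood $\Sigma\times I$ that meets
$\partial X$ in the two fixed annuli, such that the exterior of $\Sigma$ has
two components $U_-,U_+$, and $U_\pm$ is obtained from a collar of $R_\pm$
by attaching $1$-handles on its inner side. We call
$\Sigma\times\{0\}\subset U_-$ and $\Sigma\times\{1\}\subset U_+$ the
\emph{lids}. If $\Sigma$ has genus $k$, then $U_\pm$ is a handlebody of
genus $k+1$.

The splitting surfaces of genus one are those given by
$(1,1)$-decompositions of $K$. For such a surface, $U_\pm$ has a single
$1$-handle. Let $D_\pm$ be its cocore; its core arc, extended through the
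collar, is a tunnel. Dually, $X$ is obtained, up to collars, by attaching
two $2$-handles to $\Sigma\times I$ along $\partial D_-$ and $\partial D_+$,
and the two tunnels are the cocores of these $2$-handles. We call them the
\emph{tunnels of $\Sigma$}.

By Morimoto-Sakuma \cite[Theorem $5.2$]{MorSak:91} (see also
\cite{ChoMcC:09}), if a two-bridge knot of type $(p,q)$ satisfies
$q^2\not\equiv\pm1$, $q\not\equiv\pm2$ and $2q\not\equiv\pm1$ modulo $p$,
then its upper tunnel, its lower tunnel and any one of their dual tunnels
are pairwise non-homeomorphic. All these tunnels come from
$(1,1)$-decompositions, and $K$ satisfies the conditions. Since a genus one
splitting surface has only two tunnels, we can fix genus one splitting
surfaces $\Sigma^0,\Sigma^1$ whose tunnels give different unordered pairs of
homeomorphism classes.

Call a compact $3$-manifold \emph{excellent} if it is irreducible and
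$\partial$-irreducible, and every incompressible annulus or torus in it is
boundary parallel. By Myers \cite[Theorem $1.1$]{Mye:93}, every non-empty
finite union of disjoint arcs in a compact connected orientable $3$-manifold
with no spherical boundary component is homotopic, relative to its
endpoints, to a union of disjoint arcs with excellent exterior.

\subsubsection*{The tunnel family}
Choose an arc $\alpha$ in the solid torus $\rnbhd K$ whose exterior $A$ in
$\rnbhd K$ is excellent. For a tunnel $\tau$ with $\rnbhd\tau$ disjoint from
$\rnbhd\alpha$, set
\[
\HK_\tau:=U_\tau\cup\rnbhd{\alpha}.
\]
This is a genus three handlebody-knot. Its exterior $A\cup\rnbhd\tau$ is $A$
with a $1$-handle attached, so it is atoroidal, and its oriented
homeomorphism type does not depend on $\tau$. The core of $\HK_\tau$ is $A$.

\subsubsection*{The I-bundle family}
Given $n\geq1$, embed $n$ disjoint copies $X_1,\dots,X_n$ of $X$ in
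$\sphere$, and let $N$ be the exterior of their union. Choose a union $\beta$
of $2n-1$ disjoint arcs in $N$ that join the $2n$ copies of $R_\pm$ in the
pattern of a tree, in such a way that the exterior $B$ of $\beta$ in $N$ is
excellent. Given splitting surfaces $\Sigma_j\subset X_j$, $j=1,\dots,n$,
define $\HK(\Sigma_1,\dots,\Sigma_n)$ to be the union of $\rnbhd\beta$ and
the $2n$ handlebodies $U_\pm$. This is a handlebody-knot, and its exterior is
\begin{equation}\label{eq:exterior}
B\cup(\Sigma_1\times I)\cup\cdots\cup(\Sigma_n\times I).
\end{equation}
Two splitting surfaces of the same genus are homeomorphic by a map that
fixes the boundary. Hence the oriented homeomorphism type of
\eqref{eq:exterior} depends only on the genera of the $\Sigma_j$.

For $0\leq m\leq n$, we denote by $\HK_{n,m}$ the handlebody-knot given by
$\Sigma_j=\Sigma^1$ for $j\leq m$ and $\Sigma_j=\Sigma^0$ for $j>m$. It has
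genus $4n$.

\subsection{Inequivalence}
We begin with a standard fact on $1$-handles.

\begin{lemma}\label{lm:one_handle}
Let $Y$ be a compact connected irreducible $3$-manifold, and
$R\subset\partial Y$ an incompressible surface. Let $Y'$ be obtained by
attaching a $1$-handle along two disks $\Delta_1,\Delta_2\subset R$, and
$R'\subset\partial Y'$ the surface obtained from $R$. Then every
non-separating disk in $Y'$ with boundary in $R'$ is isotopic, through such
disks, to the cocore $D$ of the $1$-handle.
\end{lemma}
\begin{proof}
Let $D'$ be such a disk. Isotope it so that
$s:=\vert\partial D'\cap\partial D\vert$ is minimal and $D'\cap D$ contains
no circles, and suppose $s>0$. Outside the $1$-handle, $\partial D'$
consists of arcs, with $s$ endpoints on each $\Delta_i$. By the minimality,
none of them cuts off a disk from $R-(\Delta_1\cup\Delta_2)$. An outermost
disk of $D'$ gives an arc $\gamma$ with both endpoints on, say, $\Delta_1$.
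As $R$ is incompressible, $\gamma$ cuts off a disk from $R-\Delta_1$, and
this disk must contain $\Delta_2$. An arc starting from $\Delta_2$ stays in
that disk and cannot return to $\Delta_2$, so it ends on $\Delta_1$. Thus
$\Delta_1$ carries at least $s+2$ endpoints, a contradiction.

We may therefore assume $D'\subset Y$, and then $D'$ is parallel to a disk
in $R$. Since $D'$ does not separate $Y'$, that disk contains exactly one of
$\Delta_1,\Delta_2$, so $D'$ is parallel to $D$.
\end{proof}

\begin{theorem}\label{teo:tunnel_family}
The handlebody-knot $\HK_\tau$ is prime. If a self-homeomorphism of
$\sphere$ carries $\HK_\tau$ to $\HK_\sigma$, then the tunnels $\tau,\sigma$
are homeomorphic.
\end{theorem}
\begin{proof}
The exterior $\Compl A=X\cup\rnbhd\alpha$ of the core is a solid, and hence
irreducible. If $\HK_\tau$ is not prime, then by Lemma \ref{lm:core_prime},
$\HK_\tau\simeq P\# kT$ with $k\geq1$. Here $P$ is a handlebody-knot of
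genus at most two whose core is equivalent to $A$. As $\partial A$ has genus
two, $P\simeq\Compl A$. Thus $\pi_1(X)$, being a free factor of
$\pi_1(\Compl A)$, is free, contradicting the non-triviality of $K$.

We next check that $R:=U_\sigma\cap\partial X$ is incompressible in
$U_\sigma$. A compressing disk $D$ would be parallel in $X$ to a disk in
$\partial X$ containing an endpoint of $\sigma$. The ball of parallelism
would then contain $\sigma$, and its exterior in $X$, which is homeomorphic
to $X$, would be a component of $U_\sigma$ cut along $D$. This is
impossible, because $X$ is not a handlebody.

Now suppose $f$ carries $\HK_\tau$ to $\HK_\sigma$. Apply Lemma
\ref{lm:one_handle} to $(A,\partial A)$ and the $1$-handle $\rnbhd\sigma$;
after an isotopy preserving $\HK_\sigma$, we may assume
$f(\rnbhd\tau)=\rnbhd\sigma$. Then $f$ sends the cocore of $\rnbhd\alpha$ to
a non-separating disk in $\HK_\sigma$ disjoint from $\rnbhd\sigma$. Apply
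Lemma \ref{lm:one_handle} again, this time to $(U_\sigma,R)$ and the
$1$-handle $\rnbhd\alpha$; we may assume in addition that
$f(\rnbhd\alpha)=\rnbhd\alpha$. It follows that $f(U_\tau)=U_\sigma$, so $f$
restricts to a self-homeomorphism of $X$ sending $\rnbhd\tau$ to
$\rnbhd\sigma$.
\end{proof}

We turn to the I-bundle family. Set $E:=\Compl{\HK_{n,m}}$, and let
$\annuli$ be the union of the $2n$ annuli in which $B$ meets the I-bundles
$\Sigma_j\times I$.

\begin{lemma}\label{lm:characteristic}
$E$ is $\partial$-irreducible and atoroidal. Up to isotopy, the components
of $\annuli$ are precisely the essential annuli in $E$ that can be isotoped
off any given essential annulus.
\end{lemma}
\begin{proof}
The surface $\partial B$ has genus $2n$, and $\partial B-\annuli$ is
connected by the choice of $\beta$. Hence the components of $\annuli$ are
homotopically non-trivial and mutually non-parallel in $\partial B$; in
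particular, $\annuli$ is incompressible in $E$. Moreover,
\begin{enumerate}[label=$(\ast)$]
\item no disk in $B$ or in $\Sigma_j\times I$ meets $\annuli$ in a single
spanning arc.
\end{enumerate}
In $B$, the boundary of such a disk would be non-separating in
$\partial B$. In $\Sigma_j\times I$, it would pass from one lid to the other
without returning. Thus the components of $\annuli$ are essential.

Suppose $E$ contains an essential disk, and choose one that meets $\annuli$
minimally. Innermost circle and outermost arc surgeries show that it meets
$\annuli$ only in spanning arcs, so by $(\ast)$ it misses $\annuli$. But the
lids are incompressible in the I-bundles, and $\partial B-\annuli$ is
incompressible in $B$. Therefore $E$ is $\partial$-irreducible.

Let $Q$ be an essential annulus or an incompressible torus in $E$. Isotope
it so as to minimize first the number of arcs and then the number of circles
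in $Q\cap\annuli$. As $E$ is irreducible and $\partial$-irreducible, all
these arcs and circles are essential in both surfaces. If there are arcs,
then some component of $Q\cap B$ is a disk meeting $\annuli$ in two spanning
arcs. Its boundary is trivial in $\partial B$, and hence forms a bigon with
$\partial\annuli$. This bigon does not lie in $\annuli$, so it lies in
$\partial E$, and the number of arcs can be reduced.

If there are only circles, then each component of $Q\cap B$ is an
incompressible annulus with a boundary component in $\annuli$. It is
parallel to an annulus in $\partial B$, which meets just one component of
$\annuli$. An isotopy across an innermost region of parallelism reduces the
number of circles. Consequently $Q\cap\annuli=\emptyset$.

Neither $B$ nor the handlebody $\Sigma_j\times I$ contains an incompressible
torus, so $E$ is atoroidal. If the annulus $Q$ lies in $B$, it is boundary
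parallel in $B$, and hence parallel to a component of $\annuli$. If it lies
in $\Sigma_j\times I$, it is isotopic to $c\times I$ for a simple loop
$c\subset\Sigma_j$ \cite[Sec.\ $3$]{Wal:68b}. When $c$ is not boundary
parallel, some simple loop $c'\subset\Sigma_j$ meets $c$ essentially, and
then $c\times I$ cannot be isotoped off the essential annulus $c'\times I$.
\end{proof}

In other words, the components of $\annuli$ are the characteristic annuli of
$E$, and the I-bundles form its characteristic submanifold \cite{Joh:79}.

\begin{theorem}\label{teo:bundle_family}
If a self-homeomorphism of $\sphere$ carries $\HK_{n,m}$ to $\HK_{n,m'}$,
then $m=m'$.
\end{theorem}
\begin{proof}
Let $f$ be such a homeomorphism, and mark the objects belonging to
$\HK_{n,m'}$ with primes. By Lemma \ref{lm:characteristic}, we may assume
$f(\annuli)=\annuli$. Since $B$ is not a handlebody, $f$ preserves $B$, and
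it carries each $\Sigma_j\times I$ onto some $\Sigma'_i\times I$, lids to
lids.

Let $D_\pm$ be the disks of $\Sigma_j$. The loop $f(\partial D_\pm)$ is
non-separating in a lid of $\Sigma_i'\times I$ and null-homotopic in
$\HK_{n,m'}$. Let $U'$ be the one of $U'_-,U'_+$ that contains this lid. As
$\pi_1(U')$ is a free factor of $\pi_1(\HK_{n,m'})$, Dehn's lemma shows that
the loop bounds a disk in $U'$. By Lemma \ref{lm:one_handle}, it is isotopic
in the lid to the boundary of the cocore of the $1$-handle of $U'$.

Hence the restriction of $f$ to $\Sigma_j\times I$ extends, after an
isotopy, over the two $2$-handles. This gives a homeomorphism from $X_j$ to
$X_i$ that carries the tunnels of $\Sigma_j$ to those of $\Sigma_i'$. By the
choice of $\Sigma^0$ and $\Sigma^1$, we have $\Sigma_j=\Sigma^1$ if and only
if $\Sigma_i'=\Sigma^1$, so $m=m'$.
\end{proof}

\section{Uniqueness problems}\label{sec:problems}

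\subsection{Schubert type theorems}

\begin{theorem}\label{teo:exchange}
Two finite multisets of primes have equivalent sums if and only if they are
related by a finite sequence of exchanges.
\end{theorem}
\begin{proof}
An exchange does not change the sum. For the converse, let $\mathcal F$ be
the set of finite multisets of primes modulo exchanges; it is a commutative
monoid under union. If $Q$ is a solid with $M_Q$ irreducible, then by Lemmas
\ref{lm:core_sum} and \ref{lm:core_prime}, all prime factorizations of $Q$
represent the same element $[Q]\in\mathcal F$. If such a $Q$ is a sum
$Q_1\# Q_2$, then $M_{Q_1},M_{Q_2}$ are irreducible by Lemma
\ref{lm:core_sum}, and
\begin{equation}\label{eq:additive}
[Q]=[Q_1]+[Q_2].
\end{equation}

Fix a solid $V$. We have to show that all its prime factorizations agree in
$\mathcal F$, and we may assume that its core is non-empty. Call a system in
$M_V$ \emph{full} if cutting along it and capping off with balls yields
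irreducible manifolds. A system containing a full one is full. A full system
$\sys$ that is aligned with $\partial V$ consists of decomposing spheres,
and by Lemma \ref{lm:core_sum}, we can set
\[
I(\sys):=\sum_Q\,[Q]\in\mathcal F,
\]
where $Q$ runs over the pieces.

Every prime factorization of $V$ represents $I(\sys)$ for some aligned full
system $\sys$. Indeed, let it consist of $k$ copies of $T$ and of primes
$P_1,\dots,P_r$ other than $T$. Take $r-1$ decomposing spheres with pieces
$P_1\# kT,P_2,\dots,P_r$, and move them into $M_V$. By Lemmas
\ref{lm:core_sum} and \ref{lm:core_prime}, they are essential and form a
full system. It thus suffices to prove that $I$ is constant.

\textbf{Claim 1: $I(\sys)$ depends only on the isotopy class of $\sys$ in
$M_V$.}
We check the three moves in Theorem \ref{teo:FS}. An isotopy through aligned
systems and an eyeglass twist both replace $\sys$ with its image under an
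orientation-preserving self-homeomorphism of $(\sphere,V)$, so they do not
change the pieces. A bubble move replaces two adjacent pieces $Q\# T$ and
$Q'$ with $Q$ and $Q'\# T$, so it preserves $I$ by \eqref{eq:additive}.

By Claim 1 and Theorem \ref{teo:strong_haken}, $I$ extends to an isotopy
invariant of all full systems.

\textbf{Claim 2: If $\sys\subset\sys'$ are full, then $I(\sys)=I(\sys')$.}
Isotope $\sys'$ so that it is aligned; then so is $\sys$. Each piece of
$\sys$ is the sum of the pieces of $\sys'$ in its region, and
\eqref{eq:additive} gives the claim.

Now let $\sys,\sys'$ be any two full systems, in general position. We show
$I(\sys)=I(\sys')$ by induction on the number of circles in
$\sys\cap\sys'$. If there are none, apply Claim 2 to $\sys\cup\sys'$.
Otherwise, take a disk $D\subset\sys'$ with $D\cap\sys=\partial D$, and let
$S\subset\sys$ be the sphere containing $\partial D$. Surgery on $S$ along
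$D$ gives two spheres $S_1,S_2$, which we push off $S$ to the side of $D$.
Let $\sys_1$ be the union of $\sys$ and those of $S_1,S_2$ that are
essential, and set $\sys_2:=\sys_1-S$.

The spheres $S,S_1,S_2$ cobound a thrice-punctured $3$-sphere in $M_V$ whose
interior misses $\sys$. Hence cutting $M_V$ along
$(\sys-S)\cup S_1\cup S_2$ and capping off still yields irreducible
manifolds, and this remains so when the inessential spheres are discarded.
Thus $\sys_2$ is full, and $I(\sys)=I(\sys_1)=I(\sys_2)$ by Claim 2. Since
$\sys_2$ meets $\sys'$ in fewer circles than $\sys$ does, the induction is
complete.
\end{proof}

\begin{corollary}\label{cor:unique}
The prime factors of a solid other than $T$ are determined up to order and
stable equivalence. If a solid has a prime factorization in which $T$ does
not occur, then it has no other prime factorization.
\end{corollary}
\begin{proof}
The first assertion is immediate from Theorem \ref{teo:exchange}. For the
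second, note that if $k=0$ in Definition \ref{def:exchange}, then
$P\simeq P'\# k'T$. As $P$ is prime, $k'=0$, and the exchange changes
nothing.
\end{proof}

\begin{theorem}\label{teo:low_genus}
Every solid of genus at most three has a unique prime factorization.
\end{theorem}
\begin{proof}
As just seen, an exchange that changes a factorization has $k,k'\geq1$. In a
solid of genus at most three, the primes $P,P'$ involved then have genus at
most two. Their cores are non-empty, and are equivalent because $P,P'$ are
stably equivalent. So $P\simeq P'$ by Lemma \ref{lm:genus_two}, and $k=k'$
by comparing genera. The theorem now follows from Theorem
\ref{teo:exchange}.
\end{proof}

\subsection{Non-uniqueness}
From now on, $\tau$ and $\sigma$ denote the upper and lower tunnels of $K$.

\begin{lemma}\label{lm:common}
$\HK_\tau\# T\simeq\HK_\sigma\# T$.
\end{lemma}
\begin{proof}
The tunnels lie on opposite sides of a bridge sphere of $K$. On each side,
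the tunnel and the two bridges form an unknotted tree, so the exterior $U$
of $\tau\cup\sigma$ in $X$ is the product of a four-punctured sphere and an
interval. Hence $\HK:=U\cup\rnbhd\alpha$ is a handlebody.

Now $\HK$ is the exterior of the arc $\sigma$ in the handlebody $\HK_\tau$.
An arc in a handlebody whose exterior is a handlebody is boundary parallel
\cite[Lemma $1.1$]{Fro:90}, and drilling out a boundary parallel arc amounts
to summing with $T$. Therefore $\HK\simeq\HK_\tau\# T$. By symmetry,
$\HK\simeq\HK_\sigma\# T$.
\end{proof}

\begin{theorem}\label{teo:non_unique}
For every $g\geq4$, there is a genus $g$ handlebody-knot with more than one
prime factorization. If $g\geq 3n+1$, there is one with at least $n+1$
prime factorizations.
\end{theorem}
\begin{proof}
Since $\tau,\sigma$ are not homeomorphic, $\HK_\tau,\HK_\sigma$ are
inequivalent primes by Theorem \ref{teo:tunnel_family}. Consider the sum of
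$n$ copies of $\HK_\tau$ and $g-3n\geq1$ copies of $T$. By Lemma
\ref{lm:common}, the copies of $\HK_\tau$ can be replaced with $\HK_\sigma$,
one at a time, without changing the sum.
\end{proof}

\begin{remark}
The failure does not depend on orientation conventions. Theorem
\ref{teo:tunnel_family} allows orientation-reversing homeomorphisms, and no
homeomorphism carries $\HK_\tau$ to $\Compl{\HK_\sigma}$, which is not a
handlebody. So the surfaces $\partial\HK_\tau$ and $\partial\HK_\sigma$ are
not related by any self-homeomorphism of $\sphere$.
\end{remark}

\subsection{Non-completeness of finite quotients}
A \emph{span} $\Gamma$ is a diagram
$\Gamma_1\leftarrow\Gamma_0\rightarrow\Gamma_2$ of finitely generated groups
together with an element $z\in\Gamma_0$. A \emph{morphism} of spans is a
triple of homomorphisms that commutes with the arrows and preserves $z$. It
is \emph{surjective} if all three homomorphisms are, and a span is
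\emph{finite} if all three groups are.

Given a solid $V$, remove an open disk from $\partial V$ to get a surface
$F$, and take the base point on $\partial F$. We denote by $\Gamma(V)$ the
span
\[
\pi_1(V)\leftarrow\pi_1(F)\rightarrow\pi_1(\Compl V),
\]
with $z$ the class of the oriented loop $\partial F$. Killing $z$ gives the
fundamental span of \cite{BelPaoWan:20}, and $z$ determines the intersection
form of $\partial V$. So by \cite{BelPaoWan:20}, $\Gamma(V)$ is a complete
invariant of $V$.

\begin{definition}
Two solids $V,V'$ are \emph{profinitely equivalent} if there are
isomorphisms between the profinite completions of the corresponding groups
of $\Gamma(V)$ and $\Gamma(V')$ that commute with the arrows and preserve
$z$.
\end{definition}

For profinitely equivalent handlebody-knots, the homomorphisms from the two
knot groups to any finite group are in bijection, and corresponding
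homomorphisms have the same image on the peripheral subgroup and on the
subgroup generated by the meridians. Thus no invariant built from such data
tells them apart.

The next lemma is the argument of \cite{Lov:67} followed by that of
\cite{DFPR:82}.

\begin{lemma}\label{lm:lovasz}
If $\vert\Hom(\Gamma(V),G)\vert=\vert\Hom(\Gamma(V'),G)\vert$ for every
finite span $G$, then $V,V'$ are profinitely equivalent.
\end{lemma}
\begin{proof}
Write $\Gamma,\Gamma'$ for the two spans. The image of a morphism is a
subspan, so by induction on the size of $G$, the numbers of surjective
morphisms $\Gamma\to G$ and $\Gamma'\to G$ agree.

Divide each group of $\Gamma$ by the intersection of its subgroups of index
at most $m$. This operation is functorial and gives a finite span
$\Gamma[m]$, with $(\Gamma[l])[m]=\Gamma[m]$ for $l\geq m$. Since $\Gamma$
surjects onto $\Gamma[m]$, so does $\Gamma'$, and hence so does
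$\Gamma'[m]$. By symmetry and finiteness, $\Gamma'[m]$ and $\Gamma[m]$ are
isomorphic. The sets of isomorphisms between them form an inverse system of
non-empty finite sets, and an element of its limit is the required
isomorphism of completions.
\end{proof}

Call a function of an integer $k\geq0$ \emph{exponential} if it is a finite
linear combination of functions $k\mapsto\lambda^k$ with $\lambda\neq0$. By
the Vandermonde determinant, two exponential functions that agree for all
large $k$ also agree at $k=0$.

\begin{lemma}\label{lm:exponential}
Let $H$ be a finite group, $h\in H$, and $L_1,L_2$ normal subgroups of $H$.
Then the number of solutions of
\[
[a_1,b_1]\cdots[a_k,b_k]=h,\qquad a_i\in L_1,\quad b_i\in L_2,
\]
is an exponential function of $k\geq 0$.
\end{lemma}
\begin{proof}
The number is the coefficient of $h$ in $t^k$, where
\[
t:=\sum_{a\in L_1,\,b\in L_2}aba^{-1}b^{-1}\in\mathbb{C}[H].
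\]
As $L_1,L_2$ are normal, $t$ is central, so it acts by a scalar
$\lambda_\rho$ in each irreducible unitary representation $\rho$. By Fourier
inversion, the coefficient is
\[
\frac{1}{\vert H\vert}\sum_\rho\dim\rho\cdot\tr\rho(h^{-1})\cdot
\lambda_\rho^k .
\]
It remains to see that $\lambda_\rho\neq0$. The operator
$\Pi(Y):=\vert L_1\vert^{-1}\sum_{a\in L_1}\rho(a)Y\rho(a)^{-1}$ is an
orthogonal projection with respect to the inner product $\tr(YZ^*)$. Hence
\[
\tr\rho(t)
=\vert L_1\vert\sum_{b\in L_2}\tr\big(\Pi(\rho(b))\rho(b)^*\big)
=\vert L_1\vert\sum_{b\in L_2}\Vert\Pi(\rho(b))\Vert^2 .
\]
All terms are non-negative, and the term with $b=1$ is positive.
\end{proof}

In what follows, $G$ is a finite span with arrows
$f_1\colon G_0\to G_1$ and $f_2\colon G_0\to G_2$ and with distinguished
element $z_G$.

\begin{theorem}\label{teo:stable_profinite}
Stably equivalent solids of the same genus are profinitely equivalent.
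\end{theorem}
\begin{proof}
Let $\Gamma:=\Gamma(V)$. By the van Kampen theorem, $\Gamma(V\# kT)$ is the
span
\[
\Gamma_1*\langle b_1,\dots,b_k\rangle\longleftarrow
\Gamma_0*\langle a_1,b_1,\dots,a_k,b_k\rangle\longrightarrow
\Gamma_2*\langle a_1,\dots,a_k\rangle,
\]
where the left arrow kills the $a_i$, the right arrow kills the $b_i$, and
the distinguished element is $z\,[a_1,b_1]\cdots[a_k,b_k]$. A morphism from
it to $G$ therefore consists of a triple of homomorphisms
$\varphi_j\colon\Gamma_j\to G_j$ commuting with the arrows, together with a
solution of
\[
[a_1,b_1]\cdots[a_k,b_k]=\varphi_0(z)^{-1}z_G,\qquad
a_i\in\ker f_1,\quad b_i\in\ker f_2 .
\]
There are finitely many such triples, and they do not depend on $k$. By
Lemma \ref{lm:exponential}, $\vert\Hom(\Gamma(V\# kT),G)\vert$ is an
exponential function of $k$.

If $V'$ has the same genus as $V$ and is stably equivalent to it, then
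$V\# kT\simeq V'\# kT$ for all large $k$. The two functions thus agree for
large $k$, and hence at $k=0$. Now apply Lemma \ref{lm:lovasz}.
\end{proof}

\begin{corollary}\label{cor:genus_three}
There are two inequivalent, prime, genus three handlebody-knots with
homeomorphic atoroidal exteriors that are profinitely equivalent.
\end{corollary}
\begin{proof}
Take $\HK_\tau$ and $\HK_\sigma$, and use Theorem \ref{teo:tunnel_family},
Lemma \ref{lm:common} and Theorem \ref{teo:stable_profinite}.
\end{proof}

The exteriors in Corollary \ref{cor:genus_three} are $\partial$-reducible.
This cannot be avoided with Theorem \ref{teo:stable_profinite} alone: a
$\partial$-irreducible handlebody-knot exterior is isotopic to the core, so
inequivalent handlebody-knots with such exteriors are never stably
equivalent. The I-bundle family gets around this.

\begin{theorem}\label{teo:non_complete}
For every $n\geq1$, there are $n+1$ handlebody-knots of genus $4n$ with
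homeomorphic, $\partial$-irreducible, atoroidal exteriors that are mutually
inequivalent, even up to mirror image, but are all profinitely equivalent.
\end{theorem}
\begin{proof}
Consider $\HK_{n,0},\dots,\HK_{n,n}$. In view of Lemma
\ref{lm:characteristic} and Theorem \ref{teo:bundle_family}, it remains to
show that $\HK_{n,m-1}$ and $\HK_{n,m}$ are profinitely equivalent. They
differ only in the splitting surface chosen in $X_m$, and we keep the other
$n-1$ splitting surfaces fixed.

Let $\Sigma\subset X_m$ be a splitting surface, and $W$ a small ball in the
interior of $X_m$ that meets $\Sigma\times I$ in $\Delta\times I$, for a
disk $\Delta\subset\Sigma$. To stabilize $\Sigma$ $k$ times is to replace
$\Delta$ with an unknotted genus $k$ surface $\Delta_k\subset W$ having the
same boundary. The result is a splitting surface; we denote the
corresponding handlebody-knot by $\HK^k(\Sigma)$.

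By the Reidemeister-Singer theorem for sutured manifolds
\cite[Proposition $2.15$]{Juh:06}, \cite{JuhThuZem:21}, any two splitting
surfaces become ambient isotopic in $X$, relative to $\partial X$, after
stabilizations. As $\Sigma^0,\Sigma^1$ have the same genus,
$\HK^k(\Sigma^0)\simeq\HK^k(\Sigma^1)$ for all large $k$. By Lemma
\ref{lm:lovasz}, the theorem therefore follows from the next claim.

\textbf{Claim: $\vert\Hom(\Gamma(\HK^k(\Sigma)),G)\vert$ is an exponential
function of $k$.}
Write $\HK:=\HK^0(\Sigma)$, and take the disk removed in the definition of
$F\subset\partial\HK$ away from $W$. Let $E^\circ$ and $F^\circ$ be the
closures of $\Compl\HK-\Delta\times I$ and $F-\Delta\times\{0,1\}$,
respectively, and let $\Gamma^\circ$ be the span
\[
\pi_1(\HK)\leftarrow\pi_1(F^\circ)\rightarrow\pi_1(E^\circ)
\]
with the same element $z$. It does not depend on $k$.

Choose a point $x\in\partial\Delta$ and a free basis
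$a_1,b_1,\dots,a_k,b_k$ of $\pi_1(\Delta_k,x)$ such that
$\partial\Delta=[a_1,b_1]\cdots[a_k,b_k]$, the $a_i$ bound disks in $W$ on
the side of $U_-$, and the $b_i$ bound disks in $W$ on the side of $U_+$.
For $\epsilon=0,1$, choose a path $\gamma_\epsilon\subset F^\circ$ from the
base point to $(x,\epsilon)$. Given a loop $l$ at $x$, write $l^\epsilon$
for the loop $l\times\{\epsilon\}$, based by means of $\gamma_\epsilon$, and
set $d^\epsilon:=(\partial\Delta)^\epsilon\in\pi_1(F^\circ)$. Let
$u\in\pi_1(E^\circ)$ be the loop that runs along $\gamma_1$, down
$x\times I$, and back along $\gamma_0$. By the van Kampen theorem, the three
groups of $\Gamma(\HK^k(\Sigma))$ are as follows, for every $k\geq0$.
\begin{enumerate}
\item The surface group is obtained from $\pi_1(F^\circ)$ by adding the
generators $a_i^\epsilon,b_i^\epsilon$ and the two relations
$d^\epsilon=[a_1^\epsilon,b_1^\epsilon]\cdots[a_k^\epsilon,b_k^\epsilon]$.
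\item The group of the handlebody is the free product of $\pi_1(\HK)$ and
the free group on the $b_i^0$ and the $a_i^1$. The elements $a_i^0$ and
$b_i^1$ map to $1$ in it.
\item The group of the exterior is obtained from $\pi_1(E^\circ)$ by adding
the generators $a_i^0,b_i^0$ and the relation
$d^0=[a_1^0,b_1^0]\cdots[a_k^0,b_k^0]$. The elements $a_i^1$ and $b_i^1$ map
to $ua_i^0u^{-1}$ and $ub_i^0u^{-1}$ in it.
\end{enumerate}

A morphism to $G$ restricts to a morphism $\varphi\colon\Gamma^\circ\to G$,
and it is determined by $\varphi$ and the images of the
$a_i^\epsilon,b_i^\epsilon$ in $G_0$. Given $\varphi$, consider the finite
group
\[
H:=\big\{(g_0,g_1)\in G_0\times G_0 \;\big\vert\;
f_2(g_1)=\varphi_2(u)\,f_2(g_0)\,\varphi_2(u)^{-1}\big\}
\]
and its normal subgroups
\[
L_1:=\{(g_0,g_1)\in H\mid f_1(g_0)=1\},\qquad
L_2:=\{(g_0,g_1)\in H\mid f_1(g_1)=1\}.
\]
Since $d^1=ud^0u^{-1}$ in $\pi_1(E^\circ)$, the pair
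$h:=(\varphi_0(d^0),\varphi_0(d^1))$ lies in $H$. By (i)--(iii), a choice of
images extends $\varphi$ to a morphism if and only if the image
$\mathbf a_i$ of $(a_i^0,a_i^1)$ lies in $L_1$, the image $\mathbf b_i$ of
$(b_i^0,b_i^1)$ lies in $L_2$, and
$[\mathbf a_1,\mathbf b_1]\cdots[\mathbf a_k,\mathbf b_k]=h$.
Lemma \ref{lm:exponential}, summed over the finitely many $\varphi$, proves
the claim.
\end{proof}

The results above do not give an algorithm for classifying handlebody-knots
of higher genus; they show that none can be based on finite quotients of the
span alone. They also leave two questions open. For the first, recall from
Corollary \ref{cor:unique} that the number of factors other than $T$ is an
invariant.

\begin{question}
Can two prime factorizations of a handlebody-knot contain different numbers
of copies of $T$?
\end{question}

\begin{question}
Are profinitely equivalent genus two handlebody-knots equivalent?
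\end{question}

\end{document}
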